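\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\title[The Vlasov--Navier--Stokes system in the whole plane]{On the large-time behavior of the Vlasov--Navier--Stokes system in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vlasov--Navier--Stokes system, large data, Fourier splitting, optimal decay, monokinetic limit.}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove that the total energy of every finite-energy solution of the Vlasov--Navier--Stokes system in $\R^2$ tends to zero, at an algebraic rate when the initial fluid velocity is integrable. In the latter case, if the mass of the particles is less than $8\pi$, the energy decays at the optimal rate $t^{-1}$ and the fluid approaches a Stokes flow, however large the data are otherwise. For larger masses the same holds unless a mass $8\pi$ collapses exponentially fast. When the energy or the supremum of the distribution function is initially small, we exclude such a collapse by inserting the decay estimate into a bootstrap argument. The particles then converge to a monokinetic profile that drifts logarithmically in time.
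\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We study how a cloud of particles and the viscous incompressible fluid that carries it come to rest when the fluid fills the whole plane. The two phases interact by friction, and their motion is governed by the Vlasov--Navier--Stokes system (VNS system, for short):
\begin{equation}\label{main}
\begin{aligned}
&\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot((u-v)f)=0,\qquad (x,v)\in\R^2\times\R^2,\ t>0,\\
&\pa_t u+(u\cdot\nabla)u+\nabla p-\Delta u=\int_{\R^2}(v-u)f\,dv,\\
&\nabla\cdot u=0,
\end{aligned}
\end{equation}
with initial data $(f_0,u_0)$ such that
\begin{equation}\label{data}
0\le f_0\in(L^1\cap L^\infty)(\R^4),\quad |v|^2f_0\in L^1(\R^4),\quad u_0\in L^2(\R^2),\quad \nabla\cdot u_0=0.
\end{equation}
Here $f=f(x,v,t)$ is the distribution function of the particles, and $u=u(x,t)$ and $p=p(x,t)$ are the velocity and the pressure of the fluid. The viscosity and the friction coefficient are normalized to one. We write $\rho:=\int f\,dv$ and $j:=\int vf\,dv$. The mass, the energy and the dissipation rate are
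\[
M:=\iint f_0,\qquad E(t):=\frac12\int|u|^2+\frac12\iint|v|^2f,\qquad D(t):=\int|\nabla u|^2+\iint|v-u|^2f,
\]
and $E_0:=E(0)$.

System \eqref{main} is a standard model for thin sprays \cite{OR81}. Global weak solutions exist in dimensions $d=2,3$ \cite{AB97,BDGM09,Yu13}, and in dimension two they are unique when $f_0$ decays fast enough in $v$ \cite{HMMM20}. Their large-time behavior is delicate because friction contracts volumes in phase space. The supremum of $f$ grows like $e^{dt}$, and the energy does not prevent $\rho$ from growing exponentially as well.

Choi and Kwon \cite{CK15} obtained exponential alignment on $\T^3$ under an a priori bound on $\rho$. For small data, Han-Kwan, Moussa and Moyano \cite{HMM20} proved such a bound by showing that $\|\nabla u\|_{L^\infty}$ is integrable in time; see \cite{BEH26} for another approach. In $\R^3$, again for small data, Han-Kwan \cite{Han22} adapted the Fourier splitting method of Schonbek and Wiegner \cite{Sch85,Wie87} and obtained $E(t)\le Ct^{-\alpha}$ for $\alpha<3/2$. Danchin \cite{Dan24} reached $\alpha=3/2$. For the monokinetic version of \eqref{main}, the pressureless Euler--Navier--Stokes system in $\R^d$ with $d\ge3$, Choi and Jung \cite{CJ21} transferred the algebraic decay of the energy to higher derivatives by time-weighted estimates, and used it to close a bootstrap on the density; see also \cite{Dan26}.

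For large data, the closest result is due to Danchin and Shou \cite{DS25} and concerns the torus $\T^2$. Building on \cite{GHMZ10}, they combine Trudinger's inequality with the linear growth of $\int\rho\log\rho$. They deduce that the modulated energy decays like $t^{-c/M}$, where $c$ depends on the torus, and they prove exponential decay when $\|f_0\|_{L^\infty}$ is small.

We are not aware of any corresponding result in $\R^2$, even for small data. The plane presents three difficulties. First, Fourier splitting requires a bound on $\int\rho|u|^2$. In \cite{CJ21,Han22} it comes from $\rho\in L^\infty$, whereas for large data we only know that $\|\rho\|_{L^2}\le Ce^t$. Second, the drag force contributes $t^{-d/2}(\int_0^t\sqrt D\,ds)^2$ to the energy of the low frequencies. If $E$ is of order $t^{-\beta}$ with $\beta<1$, this term is of order $t^{1-d/2-\beta}$, which is a gain for $d\ge3$ but not for $d=2$. Third, $\|u\|_{L^\infty}$ decays only like $1/t$, so the particles need not stop.

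The purpose of this paper is to carry out the scheme of \cite{CJ21} for the planar VNS system, with its first step, the decay of the energy, valid for all data. As in \cite{DS25}, we use that exponential concentration of $\rho$ costs only a factor $t$ in front of the dissipation. The point is that Fourier splitting costs the same factor, so the two arguments are compatible. We compute the coefficient of $t$ from the Oseen kernel, and we show that it only involves the mass that actually concentrates,
\begin{equation}\label{mstar}
m_*:=\sup_{\delta>0}\ \limsup_{t\to\infty}\ \sup_{x}\int_{|y-x|<e^{-\delta t}}\rho(y,t)\,dy\ \in[0,M].
\end{equation}
For the second difficulty, Hardy's inequality in time gives a small initial decay exponent, and the conservation of total momentum allows us to double it repeatedly. For the third, we follow the particles in a frame that moves with the asymptotic Stokes flow.

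By a \emph{weak solution} we mean a distributional solution of \eqref{main} with data $(f_0,u_0)$ such that, for every $T>0$,
\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\quad 0\le f\in L^\infty(0,T;L^1\cap L^\infty),\quad |v|^2f\in L^\infty(0,T;L^1).
\]
We always take the representative that is weakly continuous in time. With $\bP$ the Leray projector and $j_0:=\int vf_0\,dv$, we set
\[
U(t):=e^{t\Delta}\bP(u_0+j_0),\qquad P:=\iint vf_0.
\]
Our first theorem involves no smallness of the energy or of $\|f_0\|_{L^\infty}$.

\begin{theorem}\label{T1}
Assume \eqref{data}, and let $(f,u)$ be any weak solution of \eqref{main}.
\begin{itemize}
\item[(i)] $E(t)\to0$ as $t\to\infty$.
\item[(ii)] Suppose that $u_0\in L^p$ for some $p\in[1,2)$. For every $\alpha\in(0,2/p-1]$ with $\alpha m_*<8\pi$, and in particular whenever $\alpha M<8\pi$, there is $C>0$ such that
\[
E(t)\le\frac{C}{(1+t)^\alpha}\qquad\forall\,t\ge0.
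\]
\item[(iii)] Suppose that $u_0\in L^1$ and $m_*<8\pi$; the latter holds if $M<8\pi$. For every $\theta\in(1,3/2)$ with $\theta m_*<8\pi$ there is $C>0$ such that
\[
\|u(t)-U(t)\|_{L^2}^2+\iint|v|^2f(t)\le\frac{C}{t^\theta}\quad\forall\,t\ge1,\qquad\text{and}\qquad\lim_{t\to\infty}tE(t)=\frac{|P|^2}{32\pi}.
\]
\end{itemize}
\end{theorem}

The second theorem allows any mass and describes the limit of $f$. Its first alternative allows large densities, and its second allows large velocities.

\begin{theorem}\label{T2}
For $q>4$ and $K\ge1$ there is $\e_0=\e_0(q,K)>0$ with the following property. Assume \eqref{data} and
\[
M+E_0+\|u_0\|_{L^1}+\|(1+|v|)^qf_0\|_{L^\infty}\le K.
\]
If either $E_0\le\e_0$ or $\|f_0\|_{L^\infty}\le\e_0$, then every weak solution satisfies
\[
\sup_{t\ge0}\|\rho(t)\|_{L^\infty}+\int_3^\infty\|\nabla u(t)\|_{L^\infty}\,dt<\infty.
\]
In particular $m_*=0$, and Theorem \ref{T1}~(iii) applies. Moreover, there is $\rho_\infty\in(L^1\cap L^\infty)(\R^2)$ of mass $M$ such that, as $t\to\infty$,
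\[
f(x+\ell(t),v,t)\rightharpoonup\rho_\infty(x)\otimes\delta_0(v),\qquad \ell(t):=\int_1^tU(0,s)\,ds=\frac{P}{8\pi}\log t+o(\log t),
\]
where the convergence holds against bounded continuous functions. If also $|x|(|u_0|+|j_0|)\in L^1$, then $\ell(t)-\frac P{8\pi}\log t$ has a finite limit.
\end{theorem}

The proof of Theorem \ref{T1} also sharpens the large-data estimate of \cite{DS25}. The exponent no longer depends on the torus, and $M$ is replaced by $m_*$.

\begin{corollary}\label{C1}
Let $(f,u)$ be a weak solution on a rectangular torus $\T^2$, with data as in \eqref{data} and $m_*$ as in \eqref{mstar}. Set $u_\infty:=(|\T^2|+M)^{-1}\int_{\T^2}(u_0+j_0)$. For every $\alpha>0$ with $\alpha m_*<8\pi$,
\[
\mathcal H(t):=\frac12\int|u-u_\infty|^2+\frac12\iint|v-u_\infty|^2f\le\frac{C}{(1+t)^\alpha}\qquad\forall\,t\ge0.
\]
\end{corollary}

\begin{remark}
By H\"older's inequality, $m_*=0$ as soon as $\|\rho(t)\|_{L^r}\le e^{o(t)}$ for some $r>1$. We do not know whether $m_*>0$ can occur, and we do not claim that $8\pi$ is a sharp threshold. When $M\ge8\pi$ and Theorem \ref{T2} does not apply, we thus obtain the optimal rate only under the condition $m_*<8\pi$. Part (i) of Theorem \ref{T1}, and part (ii) with $\alpha M<8\pi$, hold for every mass.
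\end{remark}

\begin{remark}
If $P\ne0$, then $E(t)$ is exactly of order $1/t$ in Theorem \ref{T1}~(iii), and in Theorem \ref{T2} the whole cloud leaves every bounded set. The drift velocity $P/(8\pi t)$ has the same form as the one found in \cite{EHL14} for a rigid disk in the linearized equations.
\end{remark}

Here is the plan of the paper. Section \ref{sec:2} collects some inequalities and the basic properties of weak solutions. In Section \ref{sec:3} we derive the decay estimate for the energy. Section \ref{sec:4} contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}. In Section \ref{sec:5} we combine the decay with time-weighted higher-order estimates and prove Theorem \ref{T2}.

A few conventions are used throughout. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$. Without further indication, $\int$ and $\iint$ are taken with respect to $dx$ and $dx\,dv$. The Fourier transform is $\widehat w(\xi)=\int e^{-ix\cdot\xi}w$, and $\Pi(\xi):=I-\xi\otimes\xi/|\xi|^2$ is the symbol of $\bP$. The letter $C$ stands for constants independent of time. Finally,
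\[
F:=j-\rho u,\qquad D_f:=\iint|v-u|^2f.
\]

\section{Preliminaries}\label{sec:2}

We begin with some inequalities in $\R^2$. Let $\Gamma(\cdot,s)$ be the Oseen kernel, that is, the kernel of $e^{s\Delta}\bP$.

\begin{lemma}\label{L_ineq}
\begin{itemize}
\item[(i)] We have
\begin{gather*}
\|w\|_{L^4}^2\le C\|w\|\|\nabla w\|,\qquad\|w\|_{L^\infty}^2\le C\|w\|\|\Delta w\|,\\
\|\nabla w\|_{L^{5/2}}\le C\|w\|^{2/5}\|\Delta w\|^{3/5},\qquad\|\nabla e^\Delta w\|_{L^\infty}\le C\|w\|^{1/4}\|\Delta w\|^{3/4}.
\end{gather*}
\item[(ii)] For $k\ge0$ and $1\le p<\infty$, $\|\nabla^ke^{s\Delta}\bP w\|_{L^\infty}\le Cs^{-k/2-1/p}\|w\|_{L^p}$.
\item[(iii)] The operator norm of the matrix $\Gamma(x,s)$ satisfies
\[
|\Gamma(x,s)|\le\min\Big\{\frac1{8\pi s},\frac C{|x|^2}\Big\}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The first three bounds in (i) are Gagliardo--Nirenberg inequalities. The last follows from the Cauchy--Schwarz inequality, since $|\xi|^{-1/2}e^{-|\xi|^2}\in L^2$. Part (ii) is classical. For (iii), note that $\Gamma$ is real and symmetric, and that for a unit vector $\nu$,
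\[
|\nu\cdot\Gamma(x,s)\nu|\le\frac1{4\pi^2}\int e^{-s|\xi|^2}|\Pi(\xi)\nu|^2\,d\xi=\frac1{8\pi s}.
\]
The other bound follows from $\Gamma(\cdot,s)=G_sI+\int_s^\infty\nabla^2G_\tau\,d\tau$, where $G_s$ is the heat kernel.
\end{proof}

In dimension two, all weak solutions satisfy the balance laws with equality.

\begin{lemma}\label{L_basic}
Let $(f,u)$ be a weak solution.
\begin{itemize}
\item[(i)] Let $\varphi=a(x,t)+b(x,t)\cdot v+c|v|^2$, where $c$ is constant and $a,b$ are bounded together with their first derivatives. Then $\iint f\varphi$ is locally absolutely continuous, and
\[
\frac d{dt}\iint f\varphi=\iint f\big(\pa_t\varphi+v\cdot\nabla_x\varphi+(u-v)\cdot\nabla_v\varphi\big).
\]
In particular, $\int\rho(t)=M$ and $\pa_tj+\nabla\cdot\int v\otimes v\,f\,dv=-F$.
\item[(ii)] $F\in L^2(0,T;L^{4/3})$ and $u\in\mathcal C([0,T];L^2)$ for every $T$, and $E(t)+\int_0^tD\,ds=E_0$.
\item[(iii)] $\|f(t)\|_{L^\infty}\le e^{2t}\|f_0\|_{L^\infty}$ and $\|\rho(t)\|^2\le8\pi\|f_0\|_{L^\infty}E_0\,e^{2t}$.
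\end{itemize}
\end{lemma}
\begin{proof}
Splitting the integral that defines $\rho$ at $|v|=\lambda$ and optimizing in $\lambda$, we find
\begin{equation}\label{interp}
\rho^2\le4\pi\|f\|_{L^\infty}\int|v|^2f\,dv.
\end{equation}
Hence $\rho\in L^\infty(0,T;L^2)$. Since $\int\rho|u|^2\le\|\rho\|\|u\|_{L^4}^2$, the function $(1+|v|^2+|u|^2)f$ is integrable on $\R^4\times(0,T)$. We may therefore test the kinetic equation with $\varphi\chi(x/r_1)\chi(v/r_2)$, where $\chi$ is a cutoff, and let first $r_1$ and then $r_2$ tend to infinity. This gives (i).

Next, $\|F\|_{L^{4/3}}^2\le\|\rho\|D_f$, so $F\in L^2(0,T;L^{4/3})\subset L^2(0,T;H^{-1})$. By the classical theory of the two-dimensional Navier--Stokes equations \cite[Chapter III]{Tem}, $u\in\mathcal C([0,T];L^2)$ and $\frac12\frac d{dt}\|u\|^2+\|\nabla u\|^2=\int F\cdot u$. Adding (i) with $\varphi=|v|^2/2$ yields (ii).

The field $(v,u-v)$ belongs to $L^1(0,T;W^{1,1}_{\rm loc})$ and has divergence $-2$, so $f$ is a renormalized solution \cite{DL89}. Thus $h:=(e^{-2t}f-\|f_0\|_{L^\infty})_+\le f$ solves $\pa_th+\nabla_{x,v}\cdot((v,u-v)h)=-2h$ with zero data. Integration gives $h=0$, and (iii) follows from \eqref{interp}.
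\end{proof}

We close this section with the existence theory, in the form recorded in \cite[Theorem 1.1]{DS25}.

\begin{theorem}[\cite{AB97,BDGM09,HMMM20,Yu13}]
Under \eqref{data}, system \eqref{main} has a global weak solution, in $\R^2$ as well as on $\T^2$. It is unique if $|v|^qf_0\in L^\infty$ for some $q>4$.
\end{theorem}

\section{Estimates for the decay of the energy}\label{sec:3}

We first find a substitute for the boundedness of $\rho$. By Lemma \ref{L_basic}, the next statement applies to the density of any weak solution.

\begin{lemma}\label{L_conc}
Let $\rho(\cdot,t)\ge0$, $t\ge0$, satisfy $\|\rho(t)\|_{L^1}\le M$ and $\|\rho(t)\|\le Ce^t$, and define $m_*$ by \eqref{mstar}. For every $\kappa>m_*/(8\pi)$ there is $B>0$ such that, for all $t\ge0$,
\begin{equation}\label{H}
\int\rho(t)|w|^2\le2\kappa t\|\nabla w\|^2+B\|w\|_{H^1}^2\quad\text{for all divergence-free }w\in H^1(\R^2).
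\end{equation}
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$ with $(1+\delta)(m_*+\delta+\delta M)\le8\pi\kappa$. Put
\[
a:=e^{-2t},\qquad b:=e^{-2\delta t},\qquad\mu(t):=\sup_x\int_{|y-x|<\sqrt b}\rho(y,t)\,dy,\qquad\|w\|_\rho^2:=\int\rho|w|^2.
\]
We decompose
\[
w=(I-e^{a\Delta})w+(e^{a\Delta}-e^\Delta)w+e^\Delta w=:w_1+w_2+w_3.
\]
Since $\|w_1\|\le\sqrt a\,\|\nabla w\|$ and $\|\nabla w_1\|\le\|\nabla w\|$, we have
\[
\|w_1\|_\rho^2\le\|\rho\|\|w_1\|_{L^4}^2\le Ce^t\sqrt a\,\|\nabla w\|^2=C\|\nabla w\|^2,\qquad\|w_3\|_\rho^2\le M\|w_3\|_{L^\infty}^2\le C\|w\|^2.
\]
For the middle term, let $h:=\rho w_2\in L^1\cap L^2$ and $\sigma(\xi):=e^{-a|\xi|^2}-e^{-|\xi|^2}\in[0,1]$. Then
\[
\frac{\sigma^2}{|\xi|^2}\le\frac\sigma{|\xi|^2}=\int_a^1e^{-s|\xi|^2}\,ds.
\]
As $\widehat w_2=\sigma\Pi\widehat w$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{align*}
\|w_2\|_\rho^4=\Big(\int h\cdot w_2\Big)^2&\le\|\nabla w\|^2\,\frac1{4\pi^2}\int\frac{\sigma^2}{|\xi|^2}|\Pi\widehat h|^2\,d\xi\\
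&\le\|\nabla w\|^2\int_a^1\iint h(x)\cdot\Gamma(x-y,s)h(y)\,dx\,dy\,ds\\
&\le\|\nabla w\|^2\|w_2\|_\rho^2\int_a^1\sup_x\int|\Gamma(x-y,s)|\rho(y,t)\,dy\,ds.
\end{align*}
In the last line we used $2|w_2(x)||w_2(y)|\le|w_2(x)|^2+|w_2(y)|^2$ and the evenness of $\Gamma$. By Lemma \ref{L_ineq}~(iii), the supremum is at most $\mu/(8\pi s)+CM/b$ for $s\in[a,b]$, and at most $M/(8\pi s)$ for $s\in[b,1]$. Since $\log(b/a)\le2t$ and $\log(1/b)=2\delta t$,
\[
\|w_2\|_\rho^2\le\Big(\frac{\mu(t)+\delta M}{4\pi}\,t+CM\Big)\|\nabla w\|^2.
\]
By \eqref{mstar}, $\mu(t)\le m_*+\delta$ for large $t$, so that $\mu(t)t\le(m_*+\delta)t+C$ for all $t$. We conclude with $\|w\|_\rho^2\le(1+\delta)\|w_2\|_\rho^2+(1+\delta^{-1})\|w_1+w_3\|_\rho^2$.
\end{proof}

For the rest of this section, $(f,u)$ is a weak solution and we assume that \eqref{H} holds on an interval $[0,T)$, $T\le\infty$, with some $\kappa,B>0$. The next lemma joins \eqref{H} to the Fourier splitting.

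\begin{lemma}\label{L_coer}
Let $0<\theta<1/\kappa$. There are $A,t_*,C\ge1$, depending only on $\theta,\kappa,B$, such that for $t\in[0,T)$, all divergence-free $w\in H^1$ and all $z\in L^2(f(t)\,dx\,dv)$,
\[
\frac\theta{2(t+t_*)}\Big(\|w\|^2+\iint|z|^2f\Big)\le\|\nabla w\|^2+\iint|z-w|^2f+\frac{C}{1+t}L[w],
\]
where
\[
L[w]:=\int_{|\xi|^2\le A/(1+t)}|\widehat w(\xi)|^2\,d\xi.
\]
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $(1+\eta)\kappa+\eta\le1/\theta$, and put $\mathcal D:=\|\nabla w\|^2+\iint|z-w|^2f$. From $|z|^2\le(1+\eta)|w|^2+(1+\eta^{-1})|z-w|^2$ and \eqref{H},
\[
\frac12\Big(\|w\|^2+\iint|z|^2f\Big)\le(1+\eta)\kappa t\,\mathcal D+C_1\big(\mathcal D+\|w\|^2\big).
\]
Moreover, $\|w\|^2\le L[w]+A^{-1}(1+t)\|\nabla w\|^2$. If $A\ge C_1/\eta$, the right-hand side is at most $(t/\theta+C_1+\eta)\mathcal D+C_1L[w]$. It remains to take $t_*\ge\theta(C_1+\eta)$.
\end{proof}

Taking $w=u$ and $z=v$, and recalling that $E'=-D$, we obtain
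\begin{equation}\label{coer}
E\le C(1+t)D+CL[u]
\end{equation}
and $\frac d{dt}\big((t+t_*)^\theta E\big)\le C(1+t)^{\theta-1}L[u]$ for almost every $t$. Therefore
\begin{equation}\label{split}
E(t)\le\frac C{(1+t)^\theta}\Big(E_0+\int_0^t(1+s)^{\theta-1}L[u](s)\,ds\Big).
\end{equation}
We need two bounds on the low frequencies. The first is of the type used in \cite{CJ21,Han22}. In the second, the drag force is removed by passing to the total momentum $u+\bP j$.

\begin{lemma}\label{L_low}
For $t\ge0$ and almost every $\xi$,
\begin{align}
|\widehat u(\xi,t)-e^{-t|\xi|^2}\widehat u_0(\xi)|&\le\big(\sqrt M+\sqrt{2E_0}\big)\int_0^t\sqrt D\,ds,\label{low1}\\
|\widehat u(\xi,t)-\widehat U(\xi,t)|&\le\sqrt{2ME(t)}+|\xi|^2\int_0^t\sqrt{2ME}\,ds+2|\xi|\int_0^tE\,ds.\label{low2}
\end{align}
\end{lemma}
\begin{proof}
Inequality \eqref{low1} follows from Duhamel's formula, since $\|F\|_{L^1}\le\sqrt{MD}$ and $\|(u\cdot\nabla)u\|_{L^1}\le\sqrt{2E_0D}$. For \eqref{low2}, let $\Sigma:=u\otimes u+\int v\otimes v\,f\,dv$. By Lemma \ref{L_basic}~(i), $y:=\widehat u+\Pi\widehat j$ solves
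\[
\pa_ty+|\xi|^2y=|\xi|^2\Pi\widehat j-i\Pi\widehat\Sigma\xi,\qquad y(\xi,0)=\widehat u_0+\Pi\widehat j_0.
\]
We integrate this equation and use $|\widehat j|\le\sqrt{2ME}$ and $|\widehat\Sigma|\le2E$.
\end{proof}

We can now state the main estimate of this section.

\begin{proposition}\label{P_decay}
Suppose that \eqref{H} holds on $[0,T)$. Let $\alpha\in(0,1]$ satisfy $\alpha\kappa<1$, and assume that
\[
M+E_0\le K_0,\qquad\|e^{t\Delta}u_0\|^2\le K_0(1+t)^{-\alpha}\quad\forall\,t\ge0.
\]
Then $E(t)\le C(1+t)^{-\alpha}$ on $[0,T)$, where $C$ depends only on $\alpha,\kappa,B,K_0$.
\end{proposition}
\begin{proof}
Fix $\theta\in(\alpha,1/\kappa)$ and put $H(t):=\int_0^t\sqrt D\,ds$. By \eqref{low1},
\begin{equation}\label{L1}
L[u]\le C\|e^{t\Delta}u_0\|^2+\frac C{1+t}H(t)^2.
\end{equation}

\noindent$\diamond$ (A first exponent) For $0<\beta\le\alpha/2$, let $I(t):=\int_0^t(1+s)^\beta D\,ds$. An integration by parts gives
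\[
\int_0^t(1+s)^{\beta-2}H^2\,ds\le\frac2{1-\beta}\int_0^t(1+s)^{\beta-1}H\sqrt D\,ds.
\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $16I(t)$. This is Hardy's inequality. The energy identity, \eqref{coer} and \eqref{L1} now yield
\begin{align*}
(1+t)^\beta E(t)+I(t)&=E_0+\beta\int_0^t(1+s)^{\beta-1}E\,ds\\
&\le E_0+C\beta\int_0^t\Big((1+s)^\beta D+(1+s)^{\beta-1-\alpha}+(1+s)^{\beta-2}H^2\Big)\,ds\\
&\le E_0+C_2\beta\big(I(t)+1\big),
\end{align*}
where $C_2$ does not depend on $\beta$. With $\beta:=\min\{\alpha/2,1/C_2\}$, we get $E(t)\le(E_0+1)(1+t)^{-\beta}$.

\smallskip
\noindent$\diamond$ (Doubling the exponent) Suppose that $E(t)\le C(1+t)^{-\beta}$ for some $\beta\in(0,\alpha)$. On the disk $|\xi|^2\le A/(1+t)$, inequality \eqref{low2} gives
\[
|\widehat u(\xi,t)|\le e^{-t|\xi|^2}|\widehat u_0(\xi)|+C+C(1+t)^{1/2-\beta}.
\]
Hence $L[u]\le C(1+t)^{-\min\{\alpha,2\beta\}}$. Since $\theta>\alpha$, \eqref{split} shows that $E(t)\le C(1+t)^{-\min\{\alpha,2\beta\}}$. After finitely many steps we reach the exponent $\alpha$.
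\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:4}

\subsection{Decay of the energy}
By Lemma \ref{L_conc}, \eqref{H} holds on $[0,\infty)$ for every $\kappa>m_*/(8\pi)$. For $t>t_1$,
\[
H(t)\le\sqrt{t_1E_0}+\sqrt t\,\Big(\int_{t_1}^\infty D\,ds\Big)^{1/2},
\]
so $H(t)=o(\sqrt t)$. Also $\|e^{t\Delta}u_0\|\to0$. Thus \eqref{L1}, which holds for any $u_0\in L^2$, gives $L[u]\to0$. By \eqref{split}, $E(t)\to0$, which is (i).

If $u_0\in L^p$, then $\|e^{t\Delta}u_0\|^2\le C(1+t)^{1-2/p}$. We choose $\kappa$ between $m_*/(8\pi)$ and $1/\alpha$ and apply Proposition \ref{P_decay}. This proves (ii).

\subsection{Asymptotic profile}
Under the assumptions of (iii), part (ii) gives $E(t)\le C/(1+t)$. Since $u_0+j_0\in L^1$,
\begin{equation}\label{Ubounds}
\|\nabla^kU(t)\|_{L^\infty}\le Ct^{-1-k/2},\qquad\|\nabla^kU(t)\|\le Ct^{-(1+k)/2}.
\end{equation}
For $t\ge1$ we introduce $w:=u-U$ and the relative energy
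\[
\widetilde E:=\frac12\|w\|^2+\frac12\iint|v-U|^2f.
\]
As $\pa_tU=\Delta U$, the fluid equation and Lemma \ref{L_basic}~(i) give
\begin{align*}
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2&=\iint(v-u)\cdot(u-U)f-\int u\cdot(u\cdot\nabla)U,\\
\frac12\frac d{dt}\iint|v-U|^2f&=\iint(v-U)\cdot\big(u-v-\Delta U-(v\cdot\nabla)U\big)f.
\end{align*}
The two drag terms add up to $-D_f$. By \eqref{Ubounds},
\[
\widetilde E'+\|\nabla w\|^2+D_f\le Ct^{-3/2}\|u\|^2+C\iint\big(|v|+t^{-1}\big)\big(t^{-2}+t^{-3/2}|v|\big)f\le Ct^{-5/2}.
\]
We take $\kappa$ between $m_*/(8\pi)$ and $1/\theta$, and apply Lemma \ref{L_coer} to $w$ and $z=v-U$, for which $z-w=v-u$. By \eqref{low2}, $|\widehat w|\le Ct^{-1/2}\log(1+t)$ on the disk $|\xi|^2\le A/(1+t)$. Hence $L[w]\le Ct^{-3/2}$, and
\[
\frac d{dt}\big((t+t_*)^\theta\widetilde E\big)\le Ct^{\theta-5/2}.
\]
The right-hand side is integrable on $(1,\infty)$, so $\widetilde E\le Ct^{-\theta}$. Since $\iint|U|^2f\le Ct^{-2}$, the first assertion of (iii) follows.

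An integrable divergence-free field has mean zero. Thus $m_0:=u_0+j_0$ satisfies $\widehat m_0(0)=P$, and by dominated convergence
\[
t\|U(t)\|^2=\frac1{4\pi^2}\int e^{-2|\eta|^2}\big|\Pi(\eta)\widehat m_0(\eta/\sqrt t)\big|^2\,d\eta\ \longrightarrow\ \frac{|P|^2}{16\pi}.
\]
As $\theta>1$, we conclude that $tE(t)\to|P|^2/(32\pi)$. The proof of Theorem \ref{T1} is complete.\qed

\subsection{The periodic case}
We now prove Corollary \ref{C1}. Lemma \ref{L_basic} holds on $\T^2$ with the same proof, and $\int_{\T^2}(u+j)$ is conserved. It follows that $\mathcal H'=-D$, and that $u_\infty$ minimizes $c\mapsto\int|u-c|^2+\iint|v-c|^2f$.

Let $\bar u$ be the mean of $u$, and write $u-\bar u=\nabla^\perp\psi$ with $\psi$ periodic and $\|\psi\|_{H^2(\T^2)}\le C\|\nabla u\|_{L^2(\T^2)}$. Let $\Omega_n\subset\R^2$ be a block of $n\times n$ periods. Take a cutoff $\chi_n$ that equals one on $\Omega_n$, vanishes beyond one further layer of periods, and is bounded in $W^{2,\infty}$ uniformly in $n$. The quantity \eqref{mstar} for $\rho\mathbf 1_{\Omega_n}$ is at most $m_*$. Hence Lemma \ref{L_conc}, applied to this density and to $w=\nabla^\perp(\chi_n\psi)$, gives for $\kappa>m_*/(8\pi)$
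\[
n^2\int_{\T^2}\rho|u-\bar u|^2\le\big(2\kappa(n^2+Cn)t+C_n\big)\|\nabla u\|_{L^2(\T^2)}^2.
\]
Choose $\kappa<1/\alpha$, and then $n$ large and $\eta>0$ small so that $(1+\eta)(1+C/n)\kappa\le1/\alpha$. With Poincar\'e's inequality,
\[
\mathcal H\le\frac12\int|u-\bar u|^2+\frac{1+\eta}2\int\rho|u-\bar u|^2+\frac{1+\eta^{-1}}2D_f\le\frac{t+t_*}\alpha D
\]
for some $t_*\ge1$. Therefore $(t+t_*)^\alpha\mathcal H$ is nonincreasing.\qed

\section{Proof of Theorem \ref{T2}}\label{sec:5}

Throughout this section the data are bounded by $K$ as in Theorem \ref{T2}. No smallness is used before Section \ref{sec:boot}. We put $r:=(q+4)/2\in(4,q)$ and
\begin{equation}\label{N}
N:=\|(1+|v|)^rf_0\|_{L^\infty}\le K^{r/q}\|f_0\|_{L^\infty}^{1-r/q}\le K.
\end{equation}

\subsection{Bounds on finite time intervals}
Let $G:=F-(u\cdot\nabla)u$. For $0\le\tau\le t$,
\begin{equation}\label{duh}
u(t)=e^{(t-\tau)\Delta}u(\tau)+\int_\tau^te^{(t-s)\Delta}\bP G(s)\,ds.
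\end{equation}
Since $G\in L^1(0,T;L^{4/3})$, Lemma \ref{L_ineq}~(ii) gives $u\in L^1(0,T;L^\infty)$ for all finite $T$. Hence
\[
Q(t):=e^{-t}+\int_0^te^{s-t}\|u(s)\|_{L^\infty}\,ds
\]
is finite and continuous. The field $(v,u-v)$ is locally Sobolev, has bounded divergence, and grows at most linearly with a constant that is integrable in time. By \cite{DL89}, it has an almost everywhere defined flow
\begin{equation}\label{char}
X'=V,\qquad V'=u(X,t)-V,
\end{equation}
and $f(X(t),V(t),t)=e^{2t}f_0(x,v)$, where $(x,v)=(X(0),V(0))$.

We define $g$ by $g(X(t),V(t),t)=e^{2t}(1+|v|)^2f_0(x,v)$. It solves the same kinetic equation as $f$, and we set $n:=\int g\,dv$. From $|V(t)|\le Q(t)(1+|v|)$ we deduce
\begin{equation}\label{mom}
\rho\le n,\qquad\int|v|f\,dv\le Qn,\qquad\int|v|^2f\,dv\le Q^2n,
\end{equation}
as well as
\begin{equation}\label{gbar}
g(x,v,t)\le\bar g(v,t):=Ne^{2t}\max\Big\{1,\frac{|v|}{Q(t)}\Big\}^{2-r},\qquad\int\bar g(v,t)\,dv=c_qNe^{2t}Q(t)^2,
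\end{equation}
where $c_q<\infty$ because $r>4$.

In particular, $n$ is bounded on finite time intervals. Since $\|F\|^2\le\|\rho\|_{L^\infty}D_f$, we have $F\in L^2(0,T;L^2)$. For almost every $\tau$ we have $u(\tau)\in H^1$, and the global strong solution of the two-dimensional Navier--Stokes equations with this datum and force $F$ coincides with $u$ by uniqueness. So $u\in L^2(\tau,T;H^2)\cap H^1(\tau,T;L^2)$ for $0<\tau<T$. As $\int(u\cdot\nabla)u\cdot\Delta u=0$ in the plane,
\begin{equation}\label{enst}
\frac d{dt}\|\nabla u\|^2+\|\Delta u\|^2\le\|F\|^2\le\|\rho\|_{L^\infty}D_f.
\end{equation}

\subsection{A priori estimates}
Let $T\in(0,\infty]$ and $R>0$. In this subsection we assume that
\begin{equation}\label{boot}
n(x,t)\le R\quad\text{on }\R^2\times[0,T).
\end{equation}
Constants depend only on $K$ and $R$, integrals over empty intervals are zero, and $\e:=E_0^{1/16}$. The aim is the following estimate, which is uniform in $T$.

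\begin{proposition}\label{P_apriori}
Under \eqref{boot}, there is $C_*=C_*(K,R)$ such that
\[
\sup_{0\le t<T}Q(t)\le1+C_*\e^{3/4},\qquad\int_{t_0}^T\|\nabla u\|_{L^\infty}\,dt\le C_*\e^{3/4}t_0^{-1/32}\quad\forall\,t_0\ge3.
\]
\end{proposition}

The estimates are obtained in three stages:
\begin{enumerate}
\item[(i)] a weighted bound on $D$, and bounds on $\|u\|_{L^\infty}$ and $Q$ (Lemma \ref{L_first});
\item[(ii)] a bound on $D_f$ and $\|\Delta u\|^2$ with one more power of $t$ (Lemma \ref{L_second});
\item[(iii)] the Lipschitz bound, by Duhamel's formula on intervals of length one.
\end{enumerate}

\begin{lemma}\label{L_first}
We have
\[
\int_0^T(1+t)^{3/4}D\,dt+\int_1^T\|u\|_{L^\infty}^2\,dt\le C\e^2,\qquad\sup_{0\le t<T}Q\le1+C\e,\qquad\int_0^TQ^2\,dt\le C.
\]
\end{lemma}
\begin{proof}
By \eqref{mom} and \eqref{boot}, inequality \eqref{H} holds on $[0,T)$ with $\kappa=1/2$ and $B=R$. Proposition \ref{P_decay} with $\alpha=1$ gives $E\le C/(1+t)$. Interpolating with $E\le E_0$, we get $E\le C\e^2(1+t)^{-7/8}$. Consequently,
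\[
\int_0^T(1+t)^{3/4}D\,dt\le E_0+\frac34\int_0^T(1+t)^{-1/4}E\,dt\le C\e^2.
\]
We multiply \eqref{enst} by $\omega(t):=t(1+t)^{-1/4}$. Since $\liminf_{t\to0}t\|\nabla u(t)\|^2=0$,
\[
\int_0^T\omega\|\Delta u\|^2\,dt\le\int_0^T(\omega'+R\omega)D\,dt\le C\e^2.
\]
Using $\|u\|_{L^\infty}^2\le C\|u\|\|\Delta u\|$ and H\"older's inequality, we obtain
\begin{align*}
\int_1^T\|u\|_{L^\infty}^2\,dt&\le C\Big(\int_1^T\frac E\omega\,dt\Big)^{1/2}\Big(\int_1^T\omega\|\Delta u\|^2\,dt\Big)^{1/2}\le C\e^2,\\
\int_0^{\min\{1,T\}}\|u\|_{L^\infty}\,dt&\le C\e^{1/2}\Big(\int_0^1\omega^{-1/3}\,dt\Big)^{3/4}\Big(\int_0^T\omega\|\Delta u\|^2\,dt\Big)^{1/4}\le C\e.
\end{align*}
The bounds on $Q$ follow from Young's convolution inequality.
\end{proof}

The next lemma rests on a differential inequality for $D$ of the kind used in \cite{Dan24,DS25,LSZ}.

\begin{lemma}\label{L_second}
The function $Y:=(\|\Delta u\|^2+D_f)^{1/2}$ satisfies $\int_2^Tt^{7/4}Y^2\,dt\le C\e^2$.
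\end{lemma}
\begin{proof}
Testing the fluid equation with $\pa_tu$, and the kinetic equation with $|v-u|^2/2$, we find
\begin{align*}
\frac12\frac d{dt}\|\nabla u\|^2+\|\pa_tu\|^2&=\int F\cdot\pa_tu-\int(u\cdot\nabla)u\cdot\pa_tu,\\
\frac12\frac d{dt}D_f+D_f&=-\int F\cdot\pa_tu-\iint(v-u)\cdot(v\cdot\nabla)u\,f.
\end{align*}
To justify the second identity, we apply Lemma \ref{L_basic}~(i) to $|v-u_k|^2/2$, where the $u_k$ are smooth and converge to $u$ in $H^1_tL^2_x\cap L^2_tH^1_x$ on compact subintervals of $(0,T)$. The limit can be taken because the three moments in \eqref{mom} are bounded in $L^1\cap L^\infty$.

When we add the two identities, the terms containing $F$ cancel. By Young's inequality and \eqref{mom},
\[
D'+D_f\le\gamma D,\qquad\gamma:=\|u\|_{L^\infty}^2+RQ^2.
\]
Lemma \ref{L_first} shows that $\int_1^T\gamma\,dt\le C$. Multiplying by $(t-1)^{7/4}\exp(-\int_1^t\gamma\,ds)$ and integrating, we get
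\[
\int_1^T(t-1)^{7/4}D_f\,dt\le C\int_1^T(t-1)^{3/4}D\,dt\le C\e^2.
\]
Then \eqref{enst}, multiplied by $(t-1)^{7/4}$, gives the same bound for $\int_1^T(t-1)^{7/4}\|\Delta u\|^2\,dt$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P_apriori}]
Since $\e\le K^{1/16}$, the bound on $Q$ follows from Lemma \ref{L_first}. For $t\in[3,T)$, \eqref{duh} with $\tau=t-1$ and Lemma \ref{L_ineq} give
\[
\|\nabla u(t)\|_{L^\infty}\le CY(t-1)^{3/4}+C\int_{t-1}^t(t-s)^{-9/10}\|G(s)\|_{L^{5/2}}\,ds.
\]
We have $\|u\|_{L^\infty}\le CY^{1/2}$ and $\|F\|\le\sqrt R\,Y$. Also $\|F\|_{L^\infty}\le R(Q+\|u\|_{L^\infty})\le C(1+Y^{1/2})$. Therefore
\[
\|G\|_{L^{5/2}}\le\|F\|^{4/5}\|F\|_{L^\infty}^{1/5}+\|u\|_{L^\infty}\|\nabla u\|_{L^{5/2}}\le C\big(Y^{4/5}+Y^{9/10}+Y^{11/10}\big).
\]
Integrating in time, we arrive at
\[
\int_{t_0}^T\|\nabla u\|_{L^\infty}\,dt\le C\int_{t_0-1}^T\big(Y^{3/4}+Y^{11/10}\big)\,dt.
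\]
For $8/11<\lambda<2$, H\"older's inequality and Lemma \ref{L_second} give
\[
\int_{t_0-1}^TY^\lambda\,dt\le C\e^\lambda\Big(\int_{t_0-1}^\infty t^{-\frac{7\lambda}{4(2-\lambda)}}\,dt\Big)^{1-\lambda/2}\le C\e^\lambda t_0^{1-11\lambda/8}.
\]
We use this with $\lambda=3/4$ and $\lambda=11/10$, and the proposition follows.
\end{proof}

\subsection{Global-in-time bound on the density}\label{sec:boot}
By \eqref{gbar}, assumption \eqref{boot} holds on each finite interval with some $R$. Hence $u\in L^1(3,T;W^{1,\infty})$ for all finite $T$, and the flow \eqref{char} is classical for $t\ge3$. We use the following version of the change of variables in \cite{HMM20}.

\begin{lemma}\label{L_dens}
If $t\ge t_0\ge3$ and $\int_{t_0}^t\|\nabla u\|_{L^\infty}\,ds\le1/2$, then $\|n(t)\|_{L^\infty}\le4c_qNe^{2t_0}Q(t_0)^2$.
\end{lemma}
\begin{proof}
Fix $x$, and let $\Phi(v)$ be the velocity at time $t_0$ of the characteristic that passes through $(x,v)$ at time $t$. The map $\Phi$ is Lipschitz. Let $(X_i,V_i)$ be the characteristics associated with $v_i$, $i=1,2$, and set
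\[
W(s):=e^s(V_1-V_2)(s),\qquad\overline W:=\max_{t_0\le s\le t}|W(s)|.
\]
Since $X_1(t)=X_2(t)$, we have $|X_1-X_2|(s)\le e^{-s}\overline W$, and so $|W'(s)|\le\|\nabla u(s)\|_{L^\infty}\overline W$. It follows that $\overline W\le2|W(t_0)|$. In particular,
\[
|\Phi(v_1)-\Phi(v_2)|\ge\tfrac12e^{t-t_0}|v_1-v_2|.
\]
Thus $\Phi$ is injective, and $|\det\nabla\Phi|\ge e^{2(t-t_0)}/4$ almost everywhere. As $e^{-2s}g$ is constant along characteristics, for almost every $x$ we obtain
\[
n(x,t)\le e^{2(t-t_0)}\int\bar g(\Phi(v),t_0)\,dv\le4\int\bar g(v,t_0)\,dv.
\]
We conclude by \eqref{gbar}.
\end{proof}

We now choose $t_0\ge3$, $Q_*\ge2$, $R$ and $\e_0$ in such a way that
\begin{equation}\label{choice}
4c_qNe^{2t_0}Q_*^2\le R,\qquad1+C_*(K,R)\e^{3/4}\le Q_*-\frac12,\qquad C_*(K,R)\e^{3/4}t_0^{-1/32}\le\frac14.
\end{equation}

\noindent$\diamond$ (Small energy) We take $t_0=3$, $Q_*=2$ and $R=16c_qKe^6$. The first condition holds by \eqref{N}. The other two hold if $E_0=\e^{16}$ is small.

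\smallskip
\noindent$\diamond$ (Small distribution function) We take $R=1$ and $Q_*=2+C_*(K,1)K$. Since $\e^{3/4}\le K$, the second condition holds, and the third holds for a large $t_0$ that depends only on $K$. By \eqref{N}, the first then holds if $\|f_0\|_{L^\infty}$ is small.

\smallskip
In either case, let
\[
T^*:=\sup\Big\{T>0\ :\ \sup_{0\le t\le T}Q(t)\le Q_*,\quad\int_{t_0}^{\max\{t_0,T\}}\|\nabla u\|_{L^\infty}\,dt\le\frac12\Big\}.
\]
Then $T^*>0$, because $Q(0)=1$. We use \eqref{gbar} for $t\le t_0$ and Lemma \ref{L_dens} for $t\ge t_0$. Together with the first condition in \eqref{choice}, they give $n\le R$ on $[0,T^*)$. By Proposition \ref{P_apriori} and \eqref{choice}, the two quantities in the definition of $T^*$ are then at most $Q_*-1/2$ and $1/4$ for $T<T^*$. Both are continuous in $T$, so $T^*=\infty$.

Hence $\rho\le n\le R$ for all times. Proposition \ref{P_apriori} and Lemmas \ref{L_first} and \ref{L_second} hold with $T=\infty$, and $\nabla u\in L^1(3,\infty;L^\infty)$.

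\subsection{Large-time behavior of the particles}
Since $m_*=0$, we may use Theorem \ref{T1}~(iii) with $\theta=4/3$. By Lemma \ref{L_ineq}~(i) and \eqref{Ubounds},
\[
\|u-U\|_{L^\infty}\le C\|u-U\|^{1/2}\|\Delta(u-U)\|^{1/2}\le Ct^{-1/3}\big(Y^{1/2}+t^{-3/4}\big).
\]
Moreover, by Lemma \ref{L_second},
\[
\int_3^\infty t^{-1/3}Y^{1/2}\,dt\le\Big(\int_3^\infty t^{7/4}Y^2\,dt\Big)^{1/4}\Big(\int_3^\infty t^{-37/36}\,dt\Big)^{3/4}<\infty.
\]
Thus
\begin{equation}\label{uU}
\int_3^\infty\|u-U\|_{L^\infty}\,dt<\infty.
\end{equation}

Let $(X,V)$ now be the characteristic with $(X(3),V(3))=(x,v)$. From \eqref{char},
\[
V(t)=e^{3-t}v+\int_3^te^{s-t}u(X(s),s)\,ds,\qquad X(t)+V(t)=x+v+\int_3^tu(X(s),s)\,ds.
\]
The first formula and Lemma \ref{L_first} show that $V(t)\to0$. The second, together with \eqref{Ubounds} and \eqref{uU}, gives $|X(t)|\le C_{x,v}\log t$. Consequently,
\[
|u(X(s),s)-U(0,s)|\le\|(u-U)(s)\|_{L^\infty}+C_{x,v}s^{-3/2}\log s
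\]
is integrable on $(3,\infty)$. Therefore $X(t)-\ell(t)$ converges to a limit $X_\infty(x,v)$.

The measure $f(t)\,dx\,dv$ is the image of $f(3)\,dx\,dv$ under the flow. For bounded continuous $\phi$, dominated convergence yields
\[
\iint\phi(x,v)f(x+\ell(t),v,t)=\iint\phi\big(X(t)-\ell(t),V(t)\big)f(x,v,3)\ \longrightarrow\ \iint\phi(X_\infty,0)f(x,v,3).
\]
So we may define $\rho_\infty$ as the image of $f(3)\,dx\,dv$ under $X_\infty$. It has mass $M$. It is the weak limit of $\rho(\cdot+\ell(t),t)\le R$, so it has a density bounded by $R$.

Finally, with $m_0=u_0+j_0$ as before,
\[
tU(0,t)=\frac1{4\pi^2}\int e^{-|\eta|^2}\Pi(\eta)\widehat m_0(\eta/\sqrt t)\,d\eta\ \longrightarrow\ \frac P{8\pi},
\]
which gives the expansion of $\ell$. If $|x|m_0\in L^1$, then $\widehat m_0$ is Lipschitz and $|tU(0,t)-P/(8\pi)|\le Ct^{-1/2}$. In that case $\ell(t)-\frac P{8\pi}\log t$ converges. Theorem \ref{T2} is proved.\qed

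\end{document}
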